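\documentclass[aps,prd,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Noise-induced fixed points and renormalization group flows of a charged scalar field in an electric background of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the complex $\lambda\phi^4$ theory in a uniform electric background with classical Gaussian fluctuations, for an arbitrary strength of the mean field. For white noise in the gauge potential, we obtain the complete one-loop flow at first order in the noise, including the mixed vertex. This flow is independent of the field, and the asymptotic freedom recently reported for strong fields disappears when all levels of the Schwinger propagator are summed. Since the white-noise flow does not close at second order, we then give the noise a finite correlation length. The replicated Euclidean theory becomes renormalizable, the dimensionless noise strength $g$ does not run at any order, and a random mass is generated. We map the one-loop flow onto a damped particle in a confining potential, and prove that every trajectory with $\lambda>0$ is attracted in the infrared to a fixed point with $\lambda_*=(21+3\sqrt{129})g/5$. This line of fixed points persists at every order of perturbation theory. It describes an interacting four-dimensional theory without a Landau pole, with continuously varying exponents and log-periodic corrections to scaling.
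\end{abstract}

\maketitle

\section{Introduction}
A self-interacting complex scalar field is the simplest description of a charged meson, and also of the order parameter of a superconductor. In both settings the field may be exposed to an electromagnetic background that is known only statistically. In heavy-ion collisions, for instance, the electric and magnetic fields vary strongly from one event to another~\cite{Bzdak}. It is then natural to ask how such fluctuations change the scale dependence of the self-interaction, which in their absence has a Landau pole and a trivial continuum limit.

Uniform backgrounds are treated by Schwinger's proper-time method~\cite{Schwinger}, and Casta\~no-Yepes \emph{et al.} combined it with the replica trick to include magnetic noise~\cite{Castano}. Recently, Mart\'inez Villarreal, Mu\~noz and Loewe~\cite{MML} applied this approach to the $\lambda\phi^4$ theory in an electric field $E$ with white noise in the gauge potential. They obtained one set of beta functions for weak fields, with Landau poles, and another for very strong fields, with asymptotic freedom. The vertex involving both couplings was omitted, and the interpolation between the two regimes was left open. Without noise, the one-loop tadpole and bubble are known for any magnetic field, and Ayala, Fialho and Mizher used them to follow the couplings as the field changes~\cite{Ayala}.

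Related questions have a long history in statistical mechanics. Hertz introduced a quenched gauge field into the Ginzburg--Landau model to represent frustration, which is relevant below four dimensions~\cite{Hertz}. Boyanovsky and Cardy found a stable spiral fixed point in $4-\epsilon$ dimensions for a dynamical gauge field together with quenched impurities~\cite{BC}. Exactly marginal random vector potentials are known for Dirac fermions in two dimensions~\cite{Ludwig} and for bosons in $2+1$ dimensions~\cite{Goldman}.

Here we shall obtain the flows for every value of $E$, and for a family of noise distributions that contains white noise as a limit. In that limit we complete the one-loop equations at first order in the noise, and find that a strong field does not produce asymptotic freedom. Our main result concerns distances below the correlation length of the noise. There the noise strength is exactly marginal, and the self-interaction is driven to a nonzero value proportional to it, whatever its initial positive value. The one-loop coefficients behind this result are those of multicomponent scalar electrodynamics, and are not new. To our knowledge, the four-dimensional line of fixed points and the proof of its global attraction are.

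The model is defined in Sec.~\ref{sec:model}. The propagator at arbitrary field is discussed in Sec.~\ref{sec:prop} and the self-energy in Sec.~\ref{sec:self}. In Sec.~\ref{sec:ct} we determine the form of the counterterms to all orders, and in Sec.~\ref{sec:vertex} we give the one-loop vertex corrections. The renormalization group equations are analyzed in Sec.~\ref{sec:rg}. Appendices~\ref{ap:white}--\ref{ap:flow} contain the longer derivations.

\section{The model}\label{sec:model}
We work in Euclidean metric. The gauge potential is $A_\mu+\delta A_\mu$, where $A_\mu$ describes the uniform mean field, with $|qF_{34}|=|qE|\equiv\cE$. The fluctuation is real and Gaussian, with zero mean and covariance
\begin{equation}
\overline{\delta A_\mu(x)\delta A_\nu(y)}=\delta_{\mu\nu}\int\!\frac{d^4k}{(2\pi)^4}\,\frac{\Delta M^2\,e^{ik\cdot(x-y)}}{k^2+M^2}.
\label{cov}
\end{equation}
Its correlation length is $1/M$. We define
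\begin{equation}
\kappa=q^2\Delta,\qquad g=q^2\Delta M^2,\qquad \cA_\mu=q\,\delta A_\mu ,
\end{equation}
so that $g>0$ is dimensionless. The limit $M\to\infty$ at fixed $\kappa$ gives the white noise of Ref.~\cite{MML}. In the opposite limit, $M\to0$ at fixed $g$, the field strength $f_{\mu\nu}=\partial_\mu\cA_\nu-\partial_\nu\cA_\mu$ has the weight $\exp(-\int f_{\mu\nu}^2/4g)$. This is white noise in the electric and magnetic fields themselves, subject to the homogeneous Maxwell equations.

To average $\ln Z$, we introduce $n$ replicas $\phi_a$ and let $n\to0$ at the end. With $D_\mu=\partial_\mu+iqA_\mu$, the effective Lagrangian is
\begin{align}
\cL_{\rm eff}={}&\sum_a|(D_\mu+i\cA_\mu)\phi_a|^2+V\notag\\
&+\frac1{2g}\cA_\mu(-\partial^2+M^2)\cA_\mu,\label{Leff}\\
V={}&m^2\rho+\frac\lambda4\sigma-\frac u4\rho^2,\label{V}
\end{align}
where $\rho=\sum_a|\phi_a|^2$ and $\sigma=\sum_a|\phi_a|^4$. The last term of $V$ is the average over a random contribution to $m^2$, with covariance $(u/2)\delta^4(x-y)$. We include it because the gauge noise generates it at finite $M$.

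The longitudinal part $\partial_\mu\theta$ of $\cA_\mu$ is independent of the transverse part, and is removed in each realization by $\phi_a\to e^{-i\theta}\phi_a$. It does not affect gauge-invariant quantities, so at finite $M$ we shall keep only the transverse part.

We use dimensional regularization, $d=4-\epsilon$, in which $\delta^d(0)=0$. In the white-noise limit the integral over $\cA_\mu$ is algebraic and gives
\begin{equation}
\cL_{\rm eff}=\sum_a|D_\mu\phi_a|^2+V-\frac{\kappa\,(\sum_aJ_{a\mu})^2}{2(1+2\kappa\rho)},
\label{Lwhite}
\end{equation}
with $J_{a\mu}=2\,{\rm Im}(\phi_a^\dagger D_\mu\phi_a)$. At first order in $\kappa$, and for $u=0$, this is the current--current interaction of Ref.~\cite{MML}. Its coefficient is imaginary there, because the average is taken in real time. Our white-noise formulas hold for complex $\kappa$ and cover that convention. The results on fixed points require $g>0$.

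\section{Boson propagator for an arbitrary electric field}\label{sec:prop}
The spectrum of $-D^2$ consists of the levels $k_\perp^2+(2j+1)\cE$, $j=0,1,\dots$, each with degeneracy $\cE/2\pi$ per unit area of the $(3,4)$ plane. Setting $z=\frac12+m^2/2\cE$, the propagator at coincident points is
\begin{align}
G&=\frac{\cE}{2\pi}\sum_{j\ge0}\int\!\frac{d^{2-\epsilon}k_\perp}{(2\pi)^{2-\epsilon}}\,\frac{\mu^\epsilon}{k_\perp^2+2\cE(j+z)}\notag\\
&=\frac{\cE}{8\pi^2}\,\Gamma\!\left(\frac\epsilon2\right)\left(\frac{2\pi\mu^2}{\cE}\right)^{\epsilon/2}\zeta\!\left(\frac\epsilon2,z\right).
\label{Gsum}
\end{align}
The Hurwitz function satisfies $\zeta(0,z)=\frac12-z$ and $\zeta'(0,z)=\ln[\Gamma(z)/\sqrt{2\pi}]$. Hence $G$ and the zero-momentum bubble $B=-\partial G/\partial m^2$ are
\begin{align}
16\pi^2G&=-m^2\left[\frac2{\bar\epsilon}+\ln\frac{\mu^2}{2\cE}\right]+2\cE\ln\frac{\Gamma(z)}{\sqrt{2\pi}},\label{G}\\
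16\pi^2B&=\frac2{\bar\epsilon}+\ln\frac{\mu^2}{2\cE}-\psi(z),\label{B}
\end{align}
with $2/\bar\epsilon=2/\epsilon-\gamma_E+\ln4\pi$. The same functions appear in the magnetic problem~\cite{Ayala}.

These expressions show why the lowest level cannot be used to compute beta functions. Keeping only $j=0$ replaces $\zeta(0,z)=-m^2/2\cE$ by $1$. The tadpole then acquires a pole proportional to $\cE$, while the bubble becomes finite. These two features produce the strong-field flow of Ref.~\cite{MML}, and neither survives the sum over $j$. Ultraviolet poles come from momenta much larger than the level spacing, however large that spacing is.

\section{Self-energy at first order}\label{sec:self}
\subsection{White noise}
For one replica,
\begin{equation}
J_\mu^2=2|\phi|^2|D_\mu\phi|^2-(\phi^\dagger D_\mu\phi)^2-[(D_\mu\phi)^\dagger\phi]^2.
\end{equation}
The contractions are $\langle\phi^\dagger\phi\rangle=G$, $\langle\phi^\dagger D_\mu\phi\rangle=0$ and, by the field equation, $\langle|D_\mu\phi|^2\rangle=-m^2G$. Terms with two different replicas do not contribute, since $\langle J_\mu\rangle=0$. For $u=0$ the correction to the quadratic Lagrangian is therefore
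\begin{equation}
\delta\cL=-\kappa G\,|D_\mu\phi|^2+(\lambda+\kappa m^2)G\,|\phi|^2.
\end{equation}
After normalizing the kinetic term, all levels are shifted by the same amount,
\begin{equation}
m_{\rm eff}^2=m^2+(\lambda+2\kappa m^2)\,G_R,
\label{meff}
\end{equation}
where $G_R$ is Eq.~\eqref{G} without its pole. This holds for any $\cE/m^2$. The field-dependent part of $G_R$ goes from $-\cE^2/(96\pi^2m^2)$ at weak field to $-\cE\ln2/(16\pi^2)$ at strong field.

\subsection{Finite correlation length}
Here we need only the divergent part of the kinetic term, which does not depend on $\cE$ (see Sec.~\ref{sec:ct}). The exchange of one transverse noise line gives
\begin{align}
\Sigma_g(p)&=-4g\int\!\frac{d^dk}{(2\pi)^d}\,\frac{p^2-(p\cdot k)^2/k^2}{(k^2+M^2)[(p+k)^2+m^2]}\notag\\
&=-\frac{3g\,p^2}{16\pi^2}\,\frac2\epsilon+\text{finite}.
\label{Sigmag}
\end{align}
From now on $t=\ln(\mu/\mu_0)$, and a dot denotes $16\pi^2\,d/dt$. Since $2/\epsilon$ corresponds to $\ln(\Lambda^2/\mu^2)$ for a cutoff $\Lambda$, the coefficient $Z$ of the kinetic term at the scale $\mu$ obeys $\dot Z/Z=6g$.

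\section{Counterterms and renormalized parameters}\label{sec:ct}
For finite $M$, including $M=0$, all propagators decay as $1/k^2$ and the power counting is that of scalar electrodynamics. In the short-distance expansion of the scalar propagator, each power of the mean field lowers the degree of divergence by two. The counterterms are thus local polynomials of dimension at most four~\cite{Collins}, and symmetry restricts them further.

Apart from the Gaussian weight of the noise, Eq.~\eqref{Leff} is a gauge-invariant functional of $\phi_a$ and $qA_\mu+\cA_\mu$. Under a shift or a gauge transformation of $\cA_\mu$, that weight changes only by terms at most linear in $\cA_\mu$. The Ward identities then imply that the loop part of the one-particle irreducible action is also a gauge-invariant functional of $\phi_a$ and $qA_\mu+\cA_\mu$. In addition, it is invariant under permutations of the replicas and under a separate global phase rotation of each one. Up to a constant, the allowed counterterms are
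\begin{equation}
\sum_a|(D_\mu+i\cA_\mu)\phi_a|^2,\quad\rho,\quad\sigma,\quad\rho^2,\quad(qF+f)^2.
\end{equation}
The last one comes from graphs without external scalar legs. Each such graph contains at least one free sum over replicas, and vanishes as $n\to0$. Therefore $\cA_\mu$, $g$ and $M$ are not renormalized, and
\begin{equation}
\beta_g=0\quad\text{to all orders}.
\label{betag}
\end{equation}
This expresses the fact that the quantum field does not react back on the distribution of the noise.

The mean field enters the first four counterterms only through $D_\mu$. In minimal subtraction, the beta functions of $\lambda$, $u$ and $m^2$ are consequently \emph{independent of $\cE$ at every loop order}.

\section{Vertex corrections at one loop}\label{sec:vertex}
\subsection{White noise}
We set $u=0$, as in Ref.~\cite{MML}. The terms of the current--current interaction with equal and with different replica indices renormalize differently, as also happens for other derivative couplings to disorder~\cite{Mahdi}. We therefore write
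\begin{equation}
\cL_{JJ}=-\frac c2\sum_aJ_a^2-\frac\kappa2\sum_{a\ne b}J_a\cdot J_b,
\label{LJJ}
\end{equation}
with $c=\kappa$ at $t=0$. The calculation in Appendix~\ref{ap:white} keeps the mean field and the mixed vertex. At first order in the noise, and after a local field redefinition, the one-loop logarithms for each replica are
\begin{align}
\dot\cL={}&(2\lambda m^2+4cm^4)|\phi|^2\notag\\
&+\frac{5\lambda^2+8\lambda m^2c}{4}|\phi|^4-2\lambda c\,J^2.
\label{Ldotwhite}
\end{align}
No $|\phi|^6$ or $F^2|\phi|^2$ term appears, so the system closes at this order.

At order $\kappa^2$ it does not close. Appendix~\ref{ap:white} exhibits a divergence with four fields and four derivatives that survives on shell. A flow restricted to $\lambda$ and $\Delta$ is therefore incomplete at second order in white noise.

\subsection{Finite correlation length}
The effective potential, computed in Appendix~\ref{ap:col}, gives for $n\to0$
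\begin{align}
\dot V={}&\left[(2\lambda-u-6g)m^2+6gM^2\right]\rho\notag\\
&+\tfrac14(5\lambda^2-6\lambda u-12g\lambda)\,\sigma\notag\\
&+(u^2-\lambda u+3gu+6g^2)\,\rho^2 .
\label{Vdot}
\end{align}
All mixed terms are included. The term $6g^2\rho^2$ is the one responsible for the Coleman--Weinberg instability in scalar electrodynamics~\cite{CW}. Here it does not act on $\lambda$. Since the same noise is seen by all replicas, it generates the random mass instead.

\section{Renormalization group equations}\label{sec:rg}
\subsection{White noise}
From Eq.~\eqref{Ldotwhite}, for every value of the mean field,
\begin{align}
\dot\lambda&=5\lambda^2+8\lambda m^2c,&\dot c&=4\lambda c,\notag\\
\dot m^2&=2\lambda m^2+4cm^4,&\dot\kappa&=0.
\label{rgwhite}
\end{align}
The mass equation agrees with the $\mu$ independence of Eq.~\eqref{meff}. The noiseless coefficient $5$ is the standard one for a complex field in this normalization, and replaces the $3$ used in Ref.~\cite{MML}.

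The dimensionless noise coupling $\tilde\Delta=m^2c$ obeys $\dot{\tilde\Delta}=6\lambda\tilde\Delta$ at first order, while $d(1/\lambda)/dt=-(5+8\tilde\Delta/\lambda)/16\pi^2$. With $L=1-5\lambda_0t/16\pi^2$, integration gives
\begin{align}
\tilde\Delta(t)&=\tilde\Delta_0L^{-6/5},\\
\frac1{\lambda(t)}&=\frac{L}{\lambda_0}-\frac{2\tilde\Delta_0}{\lambda_0^2}\left(1-L^{4/5}\right),
\end{align}
up to terms of order $\tilde\Delta_0^2$. Both couplings grow in magnitude toward the ultraviolet, for real or imaginary $\tilde\Delta_0$. The same solution applies to weak and strong fields, and there is no asymptotic freedom.

\subsection{A line of fixed points}
For finite $M$, Eqs.~\eqref{betag} and \eqref{Vdot} give the closed system
\begin{align}
\dot g&=0,\notag\\
\dot\lambda&=\lambda\,(5\lambda-6u-12g),\notag\\
\dot u&=4\lambda u-4u^2-12gu-24g^2,\label{rg}\\
\dot m^2&=\gamma_1m^2+6gM^2,\qquad\gamma_1=2\lambda-u-6g.\notag
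\end{align}
It describes the physical couplings at scales $\mu\gg M$. Let $\Lambda$ be the scale at which the initial values are given, and define
\begin{equation}
X=\frac\lambda g,\quad Y=\frac ug,\quad\alpha=\frac g{16\pi^2},\quad\tau=\alpha\ln\frac\Lambda\mu .
\end{equation}
The variable $\tau$ increases toward the infrared. Denoting $d/d\tau$ by a prime,
\begin{align}
X'&=XP,\qquad P\equiv12+6Y-5X,\notag\\
Y'&=24+12Y+4Y^2-4XY.
\label{XY}
\end{align}
At a fixed point with $X\ne0$ we have $P=0$, and then $Y^2-3Y-30=0$. Exactly one root has $X>0$:
\begin{align}
\lambda_*&=\frac{21+3\sqrt{129}}5\,g\simeq11.01\,g,\notag\\
u_*&=\frac{3+\sqrt{129}}2\,g\simeq7.18\,g .
\label{fp}
\end{align}
Both signs are physical: the interaction is repulsive and the variance of the mass is positive. As $g$ is a free parameter, Eq.~\eqref{fp} is a line of fixed points that reaches arbitrarily weak coupling in exactly four dimensions.

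The flow can be understood globally. In terms of $Q=X^{-2/3}$, Eqs.~\eqref{XY} are equivalent to
\begin{align}
&Q''+\left(4+\frac73Q^{-3/2}\right)Q'=-\frac{dU}{dQ},\label{osc}\\
&U(Q)=32Q^2+\frac{112}3Q^{1/2}+\frac{20}{9Q}.\notag
\end{align}
This is a particle with positive friction, in a potential that diverges at both ends of the half-line $Q>0$ and has a single critical point. In Appendix~\ref{ap:flow} we use its energy to prove the following statements for the one-loop flow.

(i) Every trajectory with $\lambda>0$ exists at all lower scales and converges to Eq.~\eqref{fp}. There are no runaway solutions and no limit cycles. If $u\ge0$ initially, it remains so.

(ii) The fixed point is the only trajectory with $\lambda>0$ whose couplings stay bounded at all higher scales. In particular, no trajectory is asymptotically free.

Statement (i) changes the continuum limit. Keep the bare couplings $\lambda_0>0$, $u_0\ge0$ fixed, tune the mass, and remove the cutoff. Without noise the renormalized coupling tends to zero. With noise we obtain instead
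\begin{equation}
\lim_{\Lambda\to\infty}\lambda(\mu)=\lambda_*\neq0,\qquad\mu\gg M,
\label{cont}
\end{equation}
independently of $\lambda_0$ and $u_0$. The limiting theory is interacting and has no Landau pole, and its self-coupling is determined by the noise.

These conclusions are stable against higher loops. We show in Appendix~\ref{ap:flow} that the fixed point extends to a unique power series in $\alpha$, to all orders. Moreover, at any finite loop order, it attracts any given compact set of initial values with $X>0$, provided $\alpha$ is small enough.

\subsection{Critical exponents}
Linearizing Eqs.~\eqref{XY}, we find that $\delta X=X-X_*$ satisfies
\begin{equation}
\delta X''+\frac{69+7\sqrt{129}}5\,\delta X'+4\sqrt{129}\,X_*\,\delta X=0.
\label{lin}
\end{equation}
The motion is underdamped, so the fixed point is approached along a spiral,
\begin{equation}
\lambda(\mu)-\lambda_*\propto\left(\frac\mu\Lambda\right)^{\omega_1}\cos\left(\omega_2\ln\frac\mu\Lambda+\vartheta\right),
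\label{spiral}
\end{equation}
where $\omega_1\simeq14.85\,\alpha$, $\omega_2\simeq16.73\,\alpha$, and $\vartheta$ depends on the initial values.

For $M=0$ the mass runs as $m^2(\mu)\propto\mu^{\gamma_*}$, with $\gamma_*=\gamma_1/16\pi^2$ evaluated at the fixed point. The correlation length of the scalar field is fixed by $m(\mu)=\mu$, and hence its exponent is
\begin{equation}
\frac1\nu=2-\gamma_*,\qquad\gamma_*=\frac{9+7\sqrt{129}}{10}\,\alpha+O(\alpha^2).
\label{nu}
\end{equation}
It varies continuously along the line. Since $\gamma_*\simeq8.85\,\alpha$ is positive, $\nu>1/2$, in agreement with the bound $\nu\ge2/d$ expected for disordered systems~\cite{Chayes}.

\subsection{Very strong electric field regime}
The mean field does not change the flow, but it selects the scale at which the couplings are probed. For $\cE\gg m^2,M^2$, this scale is $\mu^2\sim\cE$. As $\Lambda^2/\cE$ grows, the coupling $\lambda(\sqrt\cE)$ approaches $\lambda_*$ according to Eq.~\eqref{spiral}, with oscillations periodic in $\ln\cE$. In the continuum limit it equals $\lambda_*$, however strong the field.

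As an observable, consider the averaged condensate $\chi=\overline{\langle\phi^\dagger\phi\rangle}$ at $m=M=0$. Its perturbative expansion is infrared finite, because the charged lines have a gap $\cE$ and closed charged loops couple to the noise only through $f_{\mu\nu}$. It renormalizes multiplicatively, inversely to $m^2$, since no scalar of dimension two is polynomial in $F_{\mu\nu}$. At $\mu^2=\cE$ there are no large logarithms and Eq.~\eqref{G} gives the leading term. Running from that scale to $\mu$ at the fixed point, we obtain
\begin{equation}
\chi=-\frac{\ln2}{16\pi^2}\,\cE\left(\frac{\cE}{\mu^2}\right)^{\gamma_*/2}\left[1+O(\alpha)\right].
\end{equation}
The noise thus turns the linear strong-field response into an anomalous power law.

\subsection{Crossover to white noise}
At scales $m,\sqrt\cE\ll\mu\ll M$ the noise decouples from the marginal couplings~\cite{AC}. It leaves the interaction of Eq.~\eqref{LJJ}, whose effects are suppressed by $\kappa\mu^2=g\mu^2/M^2$. The couplings $\lambda$ and $u$ follow Eqs.~\eqref{rg} with $g=0$, which are the equations of the randomly diluted XY model~\cite{HL}. For $R=u/\lambda$ they give $\dot R=-\lambda R(1-2R)$, and $\lambda R^5/(1-2R)^2$ is constant.

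In the continuum theory the flow enters this regime at $\mu\sim M$ with $R=u_*/\lambda_*\simeq0.65$. Toward the infrared, $R\to1/2$ and $\lambda\simeq8\pi^2/\ln(M/\mu)$. The dominant long-distance effect of the noise is therefore the induced random mass. It decays only logarithmically, and is missed if the white-noise limit is taken from the start with $u=0$.

\section{Conclusions}
We have determined the renormalization group flows of a charged $\lambda\phi^4$ theory in a fluctuating electric background, with no restriction on the strength of the mean field. For white noise in the potential, the one-loop equations close at first order in the noise and are the same for weak and strong fields. The asymptotic freedom found in Ref.~\cite{MML} results from truncating the propagator to its lowest level.

With a finite correlation length, the theory is renormalizable and the noise strength is exactly marginal. Above the scale $M$, the self-interaction and the induced random mass flow to a line of weakly coupled fixed points. At one loop this line attracts every trajectory with $\lambda>0$, and it persists at all higher orders. The noise thereby provides an interacting continuum limit in four dimensions, with the exponents of Eqs.~\eqref{spiral} and \eqref{nu}.

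These results are perturbative. They concern real Euclidean noise, and stability refers to couplings symmetric under permutations of the replicas, which are the only ones generated in perturbation theory. We have not addressed rare-region effects or replica symmetry breaking. The heating and pair production caused by noise in real time require a nonequilibrium treatment, and are also outside the present analysis.

\appendix
\begin{widetext}
\section{Vertex corrections for white noise}\label{ap:white}
At first order in the noise, the effective action is corrected by one insertion of Eq.~\eqref{LJJ} into $n$ decoupled copies of the theory. For $a\neq b$ this insertion factorizes into two insertions of a conserved current. Each is the derivative of the renormalized effective action with respect to $A_\mu$, and is finite apart from a term proportional to $\partial_\nu F_{\nu\mu}=0$. Hence $\dot\kappa=0$ at this order in the noise, to all orders in $\lambda$.

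For $a=b$, write $\phi=(\varphi_1+i\varphi_2)/\sqrt2$, $r^2=\varphi\cdot\varphi$ and $v=(-\varphi_2,\varphi_1)$. Then
\begin{equation}
J_\mu=v\cdot D_\mu\varphi=-\varphi\cdot D_\mu v,\qquad(D_\mu v)^2=(D_\mu\varphi)^2=(\partial r)^2+\frac{J^2}{r^2}.
\end{equation}
The fluctuation $\eta$ around $\varphi$ is governed by the operator $-D^2+K$, where
\begin{equation}
K=W+\frac\lambda2\varphi\varphi^T,\qquad W=m^2+\frac\lambda4r^2,\qquad Kv=Wv.
\end{equation}
For real fields with such an operator, and $\Omega_{\mu\nu}=[D_\mu,D_\nu]$, the one-loop logarithm is~\cite{tHooft}
\begin{equation}
\dot\cL=\tr\left(\tfrac12K^2+\tfrac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu}\right).
\label{heat}
\end{equation}
The second term does not involve $\varphi$. The first gives the noiseless result $\frac12\tr K^2=m^4+\lambda m^2r^2+\frac5{16}\lambda^2r^4$.

We next need the logarithmic parts of the contractions, denoted by $\doteq$ and normalized as in Eq.~\eqref{heat}:
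\begin{equation}
\langle\eta_i\eta_j\rangle\doteq2K_{ij},\qquad\langle\eta_iD_\mu\eta_j\rangle\doteq D_\mu K_{ij},\qquad\langle D_\mu\eta_iD_\mu\eta_j\rangle\doteq(D^2K-2K^2)_{ij}.
\label{contr}
\end{equation}
The first follows by varying Eq.~\eqref{heat} with respect to $K$. The symmetric part of the second is half the derivative of the first. Its antisymmetric part follows by varying the connection, and is proportional to $D_\nu\Omega_{\nu\mu}=0$. The third follows by applying $D^2$ to the first and using $D^2\eta=K\eta$, which is valid since $\delta^d(0)=0$. The mean field has been kept throughout, and appears only in $D_\mu$.

The parts of the current linear and quadratic in $\eta$ are $J^{(1)}_\mu=v\cdot D_\mu\eta-\eta\cdot D_\mu v$ and $J_\mu^{(2)}=\eta_1D_\mu\eta_2-\eta_2D_\mu\eta_1$. By Eq.~\eqref{contr}, $\langle J^{(2)}\rangle\doteq0$. Integrating the $D^2K$ term by parts, we find
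\begin{align}
\langle(J^{(1)})^2\rangle&\doteq v\cdot(D^2K-2K^2)v-2v\cdot(D_\mu K)D_\mu v+2D_\mu v\cdot KD_\mu v\notag\\
&=-2r^2W^2-4v\cdot(D_\mu K)D_\mu v+2D_\mu v\cdot KD_\mu v .
\end{align}
The two remaining structures are
\begin{equation}
v\cdot(D_\mu K)D_\mu v=\frac\lambda2\left[r^2(\partial r)^2-J^2\right],\qquad
D_\mu v\cdot KD_\mu v=W\left[(\partial r)^2+\frac{J^2}{r^2}\right]+\frac\lambda2J^2 .
\end{equation}
Multiplying by $-c/2$ gives the term of first order in the noise,
\begin{equation}
\dot\cL_c=c\,r^2W^2-c\left(m^2-\frac34\lambda r^2\right)(\partial r)^2-c\left(\frac{m^2}{r^2}+\frac74\lambda\right)J^2 .
\label{Lc}
\end{equation}
Part of it is a field redefinition. Under $r\to r+\delta r$ at fixed phase, the noiseless Lagrangian changes by
\begin{equation}
\frac{d\,\delta r}{dr}(\partial r)^2+\frac{\delta r}{r^3}J^2+rW\delta r .
\end{equation}
We choose $\delta r=-c\,r(m^2-\lambda r^2/4)$, which is polynomial in $\varphi$, and subtract this change from Eq.~\eqref{Lc}. The remainder is
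\begin{equation}
\dot\cL_c\to2c\,m^2r^2W-2\lambda c\,J^2 .
\end{equation}
Adding the noiseless term and using $r^2=2|\phi|^2$ yields Eq.~\eqref{Ldotwhite}.

To examine the second order, take $m=\lambda=F=0$ and a real background $r(x)$ in a single replica, with $\partial^2r=0$. The background current vanishes, so the other replicas decouple at quadratic order, and the radial fluctuation is free. By Eq.~\eqref{Lwhite}, the phase $\theta$ has the Lagrangian $\frac12h^2(\partial\theta)^2$, with $h=r(1+\kappa r^2)^{-1/2}$. The normalized field $h\theta$ then has $K=\partial^2h/h=-3\kappa(\partial r)^2+O(r^4)$, and Eq.~\eqref{heat} gives
\begin{equation}
\dot\cL=\frac92\kappa^2\left[(\partial r)^2\right]^2+O(r^6).
\end{equation}
This term is independent of $n$. It is present on shell, so no field redefinition can remove it.

\section{Vertex corrections for a finite correlation length}\label{ap:col}
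By Sec.~\ref{sec:ct} we may set $\cE=0$ and take constant $\phi_a$. The transverse noise does not mix with the scalar fluctuations, and its three polarizations have squared mass $M^2+2g\rho$. Equation~\eqref{heat} and the normalization $\dot Z/Z=6g$ give
\begin{equation}
\dot V=\frac12\tr K^2+\frac32(M^2+2g\rho)^2-6g\sum_a\rho_aV_a ,
\label{Vgen}
\end{equation}
where $\rho_a=|\phi_a|^2$, $K$ is the Hessian of $V$ in real fields, and
\begin{equation}
V_a=\frac{\partial V}{\partial\rho_a}=m^2+\frac\lambda2\rho_a-\frac u2\rho,\qquad V_{ab}=\frac{\partial^2V}{\partial\rho_a\partial\rho_b}=\frac{\lambda\delta_{ab}-u}2 .
\end{equation}
The angular block of $K$ is $V_a\delta_{ab}$, and the radial block is $V_a\delta_{ab}+2\sqrt{\rho_a\rho_b}\,V_{ab}$. Therefore
\begin{equation}
\frac12\tr K^2=\sum_aV_a^2+2\sum_a\rho_aV_aV_{aa}+2\sum_{a,b}\rho_a\rho_bV_{ab}^2 ,
\label{trK}
\end{equation}
and the three sums are
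\begin{align}
\sum_aV_a^2&=n\left(m^2-\frac u2\rho\right)^2+\lambda\rho\left(m^2-\frac u2\rho\right)+\frac{\lambda^2}4\sigma,\notag\\
2\sum_a\rho_aV_aV_{aa}&=(\lambda-u)\left(m^2\rho+\frac\lambda2\sigma-\frac u2\rho^2\right),\\
2\sum_{a,b}\rho_a\rho_bV_{ab}^2&=\frac{u^2}2\rho^2+\frac{\lambda^2-2\lambda u}2\sigma .\notag
\end{align}
At $n=0$ they add up to $(2\lambda-u)m^2\rho+\frac14(5\lambda^2-6\lambda u)\sigma+(u^2-\lambda u)\rho^2$. Apart from a constant, the last two terms of Eq.~\eqref{Vgen} give $6g(M^2-m^2)\rho-3g\lambda\sigma+(3gu+6g^2)\rho^2$. The total is Eq.~\eqref{Vdot}. As a check, for $n=1$ the combination $\bar\lambda=\lambda-u$ obeys $\dot{\bar\lambda}=5\bar\lambda^2-12g\bar\lambda+24g^2$, which is the known result for scalar electrodynamics with $e^2=g$~\cite{CW}.

\section{Solution of the running couplings}\label{ap:flow}
\subsection{Global behavior at one loop}
The half-plane $X>0$ is invariant under Eqs.~\eqref{XY}. Substituting $Y=(P+5X-12)/6$ into $P'=6Y'-5XP$, we obtain
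\begin{equation}
X'=XP,\qquad P'=\frac23P^2-\left(4+\frac73X\right)P+\Phi(X),\qquad\Phi(X)=96+28X-\frac{10}3X^2 .
\label{XP}
\end{equation}
The only positive zero of $\Phi$ is $X_*=(21+3\sqrt{129})/5$. For $Q=X^{-2/3}$ we have $Q'=-\frac23QP$, which cancels the $P^2$ term and leads to Eq.~\eqref{osc}, with $dU/dQ=\frac23Q\Phi$. The energy $\frac12Q'^2+U$ equals $\frac29H$, where
\begin{equation}
H=X^{-4/3}\left(P^2+144+168X+10X^2\right).
\end{equation}
Its derivative follows directly from Eq.~\eqref{XP}:
\begin{equation}
H'=X^{-4/3}P\left[2P'-\frac43\left(P^2+144+168X+10X^2\right)+168X+20X^2\right]=-\frac23(12+7X)X^{-4/3}P^2\le0 .
\label{Hprime}
\end{equation}

To prove (i), let $H_0$ be the initial value of $H$. For all $\tau\ge0$ we have $H\le H_0$, and hence
\begin{equation}
\left(\frac{144}{H_0}\right)^{3/4}\le X\le\left(\frac{H_0}{10}\right)^{3/2},\qquad P^2\le H_0X^{4/3}.
\label{bounds}
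\end{equation}
The solution stays in a compact subset of $X>0$, and so exists for all $\tau\geq0$. These bounds also show that the flow remains weakly coupled if $g$ is small at fixed initial $X$ and $Y$. By LaSalle's invariance principle~\cite{Khalil}, a solution confined to a compact set on which $H'\le0$ approaches the largest invariant subset of $\{H'=0\}$. On that subset $P\equiv0$, so Eq.~\eqref{XP} requires $\Phi(X)=0$. The subset is therefore the single point $(X_*,Y_*)$, which attracts every trajectory and is the global minimum of $H$. Finally, $Y'=24>0$ on $Y=0$, so the region $Y\ge0$ is preserved.

To prove (ii), suppose that a trajectory is bounded as $\tau\to-\infty$. Its limit set is then nonempty, compact and invariant. It cannot meet the line $X=0$, because there $Y'=24+12Y+4Y^2\ge15$ and every orbit is unbounded. Thus the limit set lies in $X>0$. Since $H$ is monotonic, it is constant on this set, which must then be the fixed point. So $H$ tends to its global minimum as $\tau\to-\infty$. As $H$ cannot increase with $\tau$, the whole trajectory is the fixed point.

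Linearizing Eq.~\eqref{XP} gives $\delta X''+(4+\frac73X_*)\delta X'-X_*\,(d\Phi/dX)_*\,\delta X=0$. With $(d\Phi/dX)_*=-4\sqrt{129}$, this is Eq.~\eqref{lin}.

\subsection{Higher orders}
In minimal subtraction, the $k$-loop contributions to the beta functions of $\lambda$ and $u$ are homogeneous polynomials of degree $k+1$ in $(\lambda,u,g)$. Since $g$ does not run, the flow of $\bm Z=(X,Y)$ has the form
\begin{equation}
\bm Z'=\bm f_1(\bm Z)+\alpha\bm f_2(\bm Z)+\alpha^2\bm f_3(\bm Z)+\cdots,
\end{equation}
with polynomial $\bm f_k$, and $\bm f_1$ given by Eqs.~\eqref{XY}. At the fixed point, the Jacobian $S$ of $\bm f_1$ has determinant $4\sqrt{129}\,X_*\neq0$. If we insert $\bm Z_*(\alpha)=\sum_{k\geq0}\alpha^k\bm Z_k$ into the fixed-point condition, the equation at order $k\ge1$ expresses $S\bm Z_k$ in terms of lower coefficients. All coefficients therefore exist and are unique.

Now truncate at any finite loop order. The implicit function theorem gives a fixed point analytic in $\alpha$, and for small $\alpha$ its eigenvalues remain complex with negative real part. A quadratic Lyapunov function for $S$ then shows that it attracts an open neighborhood $\mathcal N$ of $(X_*,Y_*)$, which can be chosen independently of $\alpha$ and invariant under the forward flow. Let $\mathcal C$ be a compact subset of $X>0$. By (i) and compactness, the one-loop flow carries all of $\mathcal C$ into $\mathcal N$ within a common time $T$. Solutions depend continuously on $\alpha$, uniformly for initial values in $\mathcal C$ and $0\le\tau\le T$. For small enough $\alpha$, the truncated flow therefore also carries $\mathcal C$ into $\mathcal N$, and from there to the fixed point.

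\subsection{Several charged components}
The result is not special to a single complex field. For a $U(N)$-symmetric multiplet, the first sum in Eq.~\eqref{trK} is multiplied by $N$. This gives $X'=XP$, with $P=12+6Y-(N+4)X$, and $Y'=24+12Y+4Y^2-2(N+1)XY$. The same steps as above yield
\begin{equation}
H=X^{-4/3}\left[P^2+144+24(5N+2)X+2(N+4)(2N-1)X^2\right],\qquad H'=-\frac23\left[12+(5N+2)X\right]X^{-4/3}P^2 ,
\end{equation}
and $\Phi=96+(20N+8)X-\frac23(N+4)(2N-1)X^2$. For every $N\ge1$ this polynomial has exactly one positive zero, which is simple, and all coefficients of $H$ are positive. Statements (i) and (ii) thus hold for any number of charged components.
\end{widetext}

\end{document}
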